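\documentclass[reqno,11pt,oneside]{article}

\usepackage[utf8]{inputenc}
\usepackage[left=1.4in,right=1.4in,top=0.9in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\n}{\mathbf n}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{\bfseries A short proof of nonlocal-to-local $L^p$-convergence\\
for singular, anisotropic kernels}
\author{Claude}
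\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.9\textwidth}
\small
\textbf{Abstract.}
Abels, Hurm and Knopf proved that convolution-type operators with concentrating
kernels converge strongly in $L^p$, with rate $\eps^{1/p}$, to an elliptic
operator with natural boundary condition. We give a short proof of their theorem.
One Taylor expansion and one integration by parts express the nonlocal operator
as an average of translated second derivatives. The uniform bound, the
convergence and the rate then follow from a single inequality. The proof applies
to Lipschitz domains and requires neither smoothness of the kernel nor pointwise
bounds on it.
\end{minipage}
\end{center}

{\small\tableofcontents}

\section{Introduction}

Let $\Omega\subseteq\R^n$ be a domain and let $\rho\ge0$ be an even, integrable
function on $\R^n$. For $\eps>0$, set
\begin{equation}\label{DEF:KERNELS}
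  \rho_\eps(z)\coloneqq\eps^{-n}\rho\big(\tfrac z\eps\big),\qquad
  J_\eps(z)\coloneqq\frac{\rho_\eps(z)}{|z|^2},\qquad J\coloneqq J_1 .
\end{equation}
This paper concerns the nonlocal operators
\begin{equation}\label{DEF:LE}
  \LL_\eps^\Omega u(x)\coloneqq\lim_{\delta\searrow0}
  \int_{\Omega\cap\{|x-y|\ge\delta\}}J_\eps(x-y)\big(u(x)-u(y)\big)\dd y,
  \qquad x\in\Omega,
\end{equation}
and their local counterpart
\begin{equation}\label{DEF:L}
  \LL^\Omega u\coloneqq-\Div(M\nabla u),\qquad
  M\coloneqq\frac12\int_{\R^n}J(z)\,z\otimes z\dd z .
\end{equation}
The latter acts on the spaces
\[
  W^{k,p}_M(\Omega)\coloneqq\big\{u\in W^{k,p}(\Omega):
  M\nabla u\cdot\n=0\text{ on }\partial\Omega\big\},\qquad k=2,3,
\]
where $\n$ is the outer unit normal and boundary values are traces.

\paragraph{Main objective of the paper.}
The main theorem of \textsc{Abels}, \textsc{Hurm} and \textsc{Knopf}
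\cite[Theorem~3.6]{AHK} treats domains with compact $C^3$-boundary and exponents
$p\in[1,\infty)$. Under a cancellation condition on $J$ and pointwise bounds on
$\rho$ and $\nabla\rho$, it asserts that
\begin{alignat}{2}
  \norm{\LL_\eps^\Omega u}_{L^p(\Omega)}&\le C\norm{u}_{W^{2,p}(\Omega)}
  &\quad&\text{for }u\in W^{2,p}_M(\Omega),\label{MAIN:BOUND}\\
  \norm{\LL_\eps^\Omega u-\LL^\Omega u}_{L^p(\Omega)}
  &\le C\eps^{1/p}\norm{u}_{W^{3,p}(\Omega)}
  &&\text{for }u\in W^{3,p}_M(\Omega),\label{MAIN:RATE}\\
  \norm{\LL_\eps^\Omega u-\LL^\Omega u}_{L^p(\Omega)}&\to0\quad\text{as }\eps\to0
  &&\text{for }u\in W^{2,p}_M(\Omega),\label{MAIN:CONV}
\end{alignat}
with $C$ independent of $\eps$ and $u$. Our aim is a short, self-contained proof
of all three statements.

\paragraph{State of the art and related results.}
The limit of the associated energies goes back to \textsc{Bourgain},
\textsc{Brezis} and \textsc{Mironescu} \cite{BBM} and \textsc{Ponce}
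\cite{Ponce}. It leads to weak convergence of the operators, which
\textsc{Melchionna}, \textsc{Ranetbauer}, \textsc{Scarpa} and \textsc{Trussardi}
\cite{MRST} and \textsc{Davoli}, \textsc{Scarpa} and \textsc{Trussardi}
\cite{DST} used to pass from the nonlocal to the local Cahn--Hilliard equation.
\textsc{Abels} and \textsc{Hurm} \cite{AH} obtained strong convergence with a
rate for $p=2$ and radial $W^{1,1}$-kernels. Recent rates for models with exterior
data or with heterogeneous localization are due to \textsc{Han}, \textsc{Scott}
and \textsc{Tian} \cite{HST}.

The proof in \cite{AHK}, like that in \cite{AH}, reduces the problem to curved
half-spaces by a partition of unity. There the boundary is flattened, the
deformed kernel is compared with one whose coefficients are frozen, and the
first-order term is controlled by Hardy's inequality. The bound
\eqref{MAIN:BOUND} and the rate \eqref{MAIN:RATE} need separate series of
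estimates, and \eqref{MAIN:CONV} follows by density.

Our starting point comes from the \emph{point integral method} of \textsc{Li},
\textsc{Shi} and \textsc{Sun} \cite{LSS}, in which Green's formula is tested with
a primitive of the kernel. \textsc{Shi} and \textsc{Sun} \cite[Section~5]{SS}
combine this with a Taylor expansion at the integration variable. They work with
radial, compactly supported $C^2$-kernels on smooth manifolds and with
$u\in H^3$, and after a further integration by parts they obtain an interior
error, estimated in $L^2$, and a boundary integral. Step~1 in the proof of
Theorem~\ref{THM:DOM} adapts the first part of their computation to singular,
anisotropic kernels.

\paragraph{Novelties and main results of our paper.}
The proof rests on three observations.
\begin{enumerate}[label=\textbf{(\roman*)},leftmargin=*]
\item The cancellation condition of \cite{AHK} forces $J$ to be constant on the
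ellipsoids $\{z\cdot M^{-1}z=\text{const}\}$. Hence $J(z)z=-M\nabla\Phi(z)$ for
an integrable function $\Phi$, and the device of \cite{LSS,SS} becomes available.
\item After \emph{one} integration by parts, $\LL_\eps^\Omega u$ involves only
second derivatives of $u$, averaged against integrable weights. No boundary
integral remains, so nothing has to be flattened or localized.
\item The error is therefore controlled by the $L^p$-moduli of continuity of two
extensions of $D^2u$. These moduli are bounded, tend to zero, and are
$O(r^{1/p})$ if $u\in W^{3,p}(\Omega)$. This gives \eqref{MAIN:BOUND},
\eqref{MAIN:CONV} and \eqref{MAIN:RATE}, respectively.
\end{enumerate}
The resulting Theorem~\ref{THM:DOM} is more general than
\cite[Theorem~3.6]{AHK}: a Lipschitz boundary suffices, and the assumptions of
differentiability and pointwise bounds on $\rho$ are dropped. The case $p=1$
needs no separate treatment.

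\paragraph{Structure of the paper.}
Section~\ref{SECT:PRELIM} contains the assumptions, two lemmas on the kernel and
one on extension by zero. In Subsection~\ref{SUB:WD} we check that the limit
\eqref{DEF:LE} exists. Subsection~\ref{SUB:RN} records the easy case
$\Omega=\R^n$, which is not used afterwards, and Subsection~\ref{SUB:DOM} proves
the main theorem.

\section{Assumptions and preliminaries}\label{SECT:PRELIM}

Throughout, $n\in\N$ and $p\in[1,\infty)$. The letter $C$ stands for constants
depending only on $\Omega$, $\rho$ and $p$. Matrices carry the Frobenius norm,
and $\norm{\cdot}_q$ is the norm of $L^q(\R^n)$. We use the following
assumptions.

\begin{enumerate}[label=\textnormal{\bfseries(A\arabic*)},leftmargin=*]
\item\label{A1} The function $\rho\colon\R^n\to[0,\infty)$ is measurable and even,
and
\[
  0<\int_{\R^n}\rho(z)(1+|z|)\dd z<\infty .
\]
Then $M$ is positive definite. We put $A\coloneqq\sqrt M$ and
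$|z|_A\coloneqq|A^{-1}z|$.
\item\label{A2} For every $Q\in\mathrm{SO}(n)$ and almost every $z_n\in\R$,
\[
  \int_{\R^{n-1}}J(AQz)\,z'\dd z'=0,\qquad\text{where }z=(z',z_n).
\]
For $n=1$ this condition is void.
\item\label{A3} The domain $\Omega$ has a compact Lipschitz boundary, or it is a
rotation of $\{x_n>\gamma(x')\}$ for a Lipschitz function $\gamma$.
\end{enumerate}

\begin{remark}
Assumption \ref{A1} is the same as in \cite{AHK}, and \ref{A2} is the
cancellation condition contained in assumption (A2) of that paper. Scaling shows
that $\rho_\eps$ satisfies \ref{A1} and \ref{A2} whenever $\rho$ does, with the
same matrix $M$.
\end{remark}

Assumption \ref{A3} enters only through two textbook results.
\begin{enumerate}[label=\textnormal{\bfseries(F\arabic*)},leftmargin=*]
\item\label{F1} There is a linear extension operator $E$ that is bounded from
$W^{k,p}(\Omega)$ to $W^{k,p}(\R^n)$ for every $k\in\N_0$
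\cite[Chapter~VI, Theorem~5]{Stein}.
\item\label{F2} For $q\in[1,\infty)$, the trace operator
$W^{1,q}(\Omega)\to L^q(\partial\Omega)$ is bounded, and
\[
  \int_\Omega(h\nabla\varphi+\varphi\nabla h)\dd x
  =\int_{\partial\Omega}h\varphi\,\n\dd S
\]
for all $h\in W^{1,q}(\Omega)$ and $\varphi\in C_c^\infty(\R^n)$
\cite[Chapter~18]{Leoni}.
\end{enumerate}

Our first lemma identifies the kernels that satisfy \ref{A2}. In the language of
vector tomography (see, e.g., \cite{KMS}), the condition says that the
longitudinal Radon transforms of the field $J(Az)z$ vanish, and the proof is the
Fourier slice argument familiar from that subject.

\begin{lemma}\label{LEM:SYM}
Under \ref{A1} and \ref{A2}, there is a measurable function
$j\colon(0,\infty)\to[0,\infty)$ such that $J(z)=j(|z|_A)$ for almost all $z$.
\end{lemma}

\begin{proof}
For $n=1$ this is evenness, so let $n\ge2$. Since $|z|^2J(Az)$ is integrable,
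\[
  F(\xi)\coloneqq\int_{\R^n}J(Az)\big(1-\cos(\xi\cdot z)\big)\dd z
\]
is of class $C^2$ and may be differentiated twice under the integral sign. Write
a given $\xi$ as $\lambda Qe_n$ with $\lambda\ge0$ and $Q\in\mathrm{SO}(n)$. The
substitution $z\mapsto Qz$ gives
\[
  Q^T\nabla F(\xi)=\int_{\R^n}J(AQz)\,z\,\sin(\lambda z_n)\dd z .
\]
This integral converges absolutely, and its first $n-1$ components vanish by
Fubini's theorem and \ref{A2}. Thus $\nabla F(\xi)$ is parallel to $\xi$, so $F$
is constant on spheres about the origin. Hence $\Delta F$ is radial as well. But
$\Delta F$ is the Fourier transform of the even, integrable function
$|z|^2J(Az)$. As the Fourier transform is injective and commutes with rotations,
$J(Az)$ is radial.
\end{proof}

With $j$ as in Lemma~\ref{LEM:SYM}, we define, for $\delta,\eps>0$,
\begin{equation}\label{DEF:PHI}
  \Phi(z)\coloneqq\int_{|z|_A}^\infty t\,j(t)\dd t,\qquad
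  \Phi^\delta(z)\coloneqq\int_{\max\{|z|_A,\delta\}}^\infty t\,j(t)\dd t,
\end{equation}
and $\Phi_\eps(z)\coloneqq\eps^{-n}\Phi(z/\eps)$. Replacing $J$ by
$J_\eps=\eps^{-n-2}J(\cdot/\eps)$ turns $\Phi$ into $\Phi_\eps$.

\begin{lemma}\label{LEM:PHI}
Suppose that \ref{A1} and \ref{A2} hold.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item We have $\Phi\ge0$, $\int_{\R^n}\Phi\dd z=2$ and
$\int_{\R^n}\Phi(z)|z|\dd z<\infty$.
\item We have $\Phi^\delta\to\Phi$ in $L^1(\R^n)$ as $\delta\to0$, and
$\Phi^\delta\in W^{1,1}(\R^n)$ with
\[
  M\nabla\Phi^\delta(z)=-\one_{\{|z|_A\ge\delta\}}\,J(z)\,z .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta\in\{0,1\}$, polar coordinates for $A^{-1}z$ and Tonelli's theorem
give
\[
  (n+\theta)\int_{\R^n}\Phi(z)|z|_A^\theta\dd z
  =\det A\;|\mathbb S^{n-1}|\int_0^\infty j(t)\,t^{n+1+\theta}\dd t
  =\int_{\R^n}J(z)|z|_A^{2+\theta}\dd z .
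\]
The last integral is finite by \ref{A1}. Since $|z|_A^2=z\cdot M^{-1}z$, for
$\theta=0$ it equals $M^{-1}:2M=2n$. This proves (a).

The convergence in (b) holds because $0\le\Phi^\delta\nearrow\Phi$. The function
$\Phi^\delta$ is an absolutely continuous function of $|z|_A$ and is constant
near the origin. The formula for its gradient follows from the chain rule and
$M\nabla|z|_A=z/|z|_A$. This gradient is bounded by $C\rho/\delta$ and hence
integrable.
\end{proof}

For a scalar or matrix-valued function $f\in L^p(\R^n)$, let
\[
  \omega_f(r)\coloneqq\sup_{|z|\le r}\norm{f(\cdot-z)-f}_p .
\]
We recall the elementary properties
\begin{equation}\label{MODULUS}
  \omega_f(r)\le2\norm f_p,\qquad \lim_{r\to0}\omega_f(r)=0,\qquad
  \omega_f(r)\le r\norm{\nabla f}_p\ \text{ if }f\in W^{1,p}(\R^n).
\end{equation}
For a function $f$ on $\Omega$, we denote its extension by zero by $f^0$. The
next estimate is well known; it is the source of the exponent $1/p$.

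\begin{lemma}\label{LEM:ZERO}
Under \ref{A3}, every $f\in W^{1,p}(\Omega)$ satisfies
$\omega_{f^0}(r)\le Cr^{1/p}\norm f_{W^{1,p}(\Omega)}$ for all $r>0$.
\end{lemma}

\begin{proof}
We may assume that $f$ is scalar. Put $h\coloneqq|f|^{p-1}f$. The chain rule and
H\"older's inequality give
$\norm h_{W^{1,1}(\Omega)}\le C\norm f_{W^{1,p}(\Omega)}^p$. For
$\varphi\in C_c^\infty(\R^n)$ with $|\varphi|\le1$, we infer from \ref{F2} that
\begin{align*}
  \int_{\R^n}\big(h^0(x-z)-h^0(x)\big)\varphi(x)\dd x
  &=\int_0^1\!\int_\Omega h(x)\,z\cdot\nabla\varphi(x+tz)\dd x\dd t\\
  &\le C|z|\,\norm h_{W^{1,1}(\Omega)} .
\end{align*}
Now take the supremum over $\varphi$ and use the inequality
$|a-b|^p\le2^{p-1}\big||a|^{p-1}a-|b|^{p-1}b\big|$ for $a,b\in\R$. This yields
\[
  \norm{f^0(\cdot-z)-f^0}_p^p\le2^{p-1}\norm{h^0(\cdot-z)-h^0}_1
  \le C|z|\,\norm f_{W^{1,p}(\Omega)}^p .\qedhere
\]
\end{proof}

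\section{Convergence of the nonlocal operator}\label{SECT:MAIN}

We need two forms of Taylor's formula. If $v\in W^{2,p}(\R^n)$, then for almost
all $(x,z)$,
\begin{align}
  v(x)-v(x-z)&=z\cdot\nabla v(x-z)+\int_0^1s\;z\cdot D^2v(x-sz)z\dd s,
  \label{TAYLOR:1}\\
  2v(x)-v(x-z)-v(x+z)&=-\int_{-1}^1(1-|s|)\;z\cdot D^2v(x-sz)z\dd s .
  \label{TAYLOR:2}
\end{align}
Both are classical for smooth $v$ and extend to $W^{2,p}(\R^n)$ by
mollification.

\subsection{Existence of the principal value}\label{SUB:WD}

\begin{proposition}\label{PRP:WD}
Suppose that \ref{A1} holds, and that \ref{A3} holds or $\Omega=\R^n$. Let
$u\in W^{2,p}(\Omega)$ and $\eps>0$. Then the limit \eqref{DEF:LE} exists for
almost all $x\in\Omega$, and it does not change if the condition
$|x-y|\ge\delta$ is replaced by $|x-y|_A\ge\delta$.
\end{proposition}

\begin{proof}
Let $v\in W^{2,p}(\R^n)$ extend $u$. By \eqref{TAYLOR:2} and Minkowski's integral
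inequality, the function
\[
  x\mapsto\int_{\R^n}J_\eps(z)\,|2v(x)-v(x-z)-v(x+z)|\dd z
\]
belongs to $L^p(\R^n)$, and so does $\rho_\eps*|v|$. Fix $x\in\Omega$ at which
both are finite, and choose $d>0$ with $B_d(x)\subset\Omega$. Let $N$ be either
of the two norms. Since $J_\eps$ is even, for small $\delta$ the integral over
$\Omega\cap\{N(x-y)\ge\delta\}$ equals
\begin{multline*}
  \int_{\Omega\setminus B_d(x)}J_\eps(x-y)\big(u(x)-u(y)\big)\dd y\\
  +\frac12\int_{B_d(0)\cap\{N\ge\delta\}}J_\eps(z)
  \big(2v(x)-v(x-z)-v(x+z)\big)\dd z .
\end{multline*}
The first integral converges absolutely, because $J_\eps\le d^{-2}\rho_\eps$
outside $B_d(0)$. By dominated convergence, the second tends to the integral over
$B_d(0)$, whichever norm is used.
\end{proof}

\subsection{The full space}\label{SUB:RN}

For completeness we include the following result, which is
\cite[Proposition~3.1 and Theorem~3.3]{AHK}. As there, it is a direct
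consequence of Taylor's formula.

\begin{theorem}\label{THM:RN}
Let $\Omega=\R^n$ and suppose that \ref{A1} holds. Then \eqref{MAIN:BOUND} and
\eqref{MAIN:CONV} hold, and \eqref{MAIN:RATE} holds with $\eps$ in place of
$\eps^{1/p}$.
\end{theorem}

\begin{proof}
Letting $d\to\infty$ in the preceding proof and using \eqref{TAYLOR:2} and
\eqref{DEF:L}, we see that $\LL_\eps^\Omega u(x)-\LL^\Omega u(x)$ equals
\[
  -\frac12\int_{\R^n}\int_{-1}^1(1-|s|)\,J_\eps(z)\;
  z\cdot\big(D^2u(x-sz)-D^2u(x)\big)z\dd s\dd z .
\]
Its $L^p$-norm is at most
$\frac12\int_{\R^n}\rho(z)\,\omega_{D^2u}(\eps|z|)\dd z$. The claims follow from
\eqref{MODULUS}, \ref{A1} and dominated convergence.
\end{proof}

\subsection{Domains with boundary}\label{SUB:DOM}

\begin{theorem}\label{THM:DOM}
Let $p\in[1,\infty)$ and suppose that \ref{A1}, \ref{A2} and \ref{A3} hold. Then
there is a constant $C$, depending only on $\Omega$, $\rho$ and $p$, such that
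the following statements are true.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item For every $\eps>0$, formula \eqref{DEF:LE} defines a linear operator
$\LL_\eps^\Omega\colon W^{2,p}_M(\Omega)\to L^p(\Omega)$ with
\[
  \norm{\LL_\eps^\Omega u}_{L^p(\Omega)}\le C\norm u_{W^{2,p}(\Omega)} .
\]
\item For every $\eps>0$ and $u\in W^{3,p}_M(\Omega)$,
\[
  \norm{\LL_\eps^\Omega u-\LL^\Omega u}_{L^p(\Omega)}
  \le C\eps^{1/p}\norm u_{W^{3,p}(\Omega)} .
\]
\item For every $u\in W^{2,p}_M(\Omega)$, we have
$\LL_\eps^\Omega u\to\LL^\Omega u$ in $L^p(\Omega)$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u\in W^{2,p}_M(\Omega)$, and set
\[
  v\coloneqq Eu,\qquad H\coloneqq(D^2u)^0,\qquad
  g\coloneqq(\LL^\Omega u)^0=-M:H .
\]

\noindent\textbf{Step 1: A representation formula.}
We claim that, for almost all $x\in\Omega$,
\begin{equation}\label{REP}
  \LL_\eps^\Omega u(x)
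  =\int_{\R^n}\int_0^1s\,J_\eps(z)\,\one_\Omega(x-z)\;z\cdot D^2v(x-sz)z\dd s\dd z
  +(\Phi_\eps*g)(x).
\end{equation}
Replacing $\rho$ by $\rho_\eps$, we may assume that $\eps=1$.

Let $\Psi\in C_c^\infty(\R^n)$. We apply \ref{F2} to the components of
$M\nabla u$ with $\varphi=\Psi(x-\cdot)$. The boundary term vanishes because
$M\nabla u\cdot\n=0$, and we obtain
\begin{equation}\label{GREEN}
  (\Psi*g)(x)=-\int_{\R^n}M\nabla\Psi(z)\cdot(\nabla u)^0(x-z)\dd z .
\end{equation}
By Young's inequality, both sides depend continuously in $L^p(\R^n)$ on
$\Psi\in W^{1,1}(\R^n)$. Hence \eqref{GREEN} also holds, almost everywhere, for
$\Psi=\Phi^\delta$. By Lemma~\ref{LEM:PHI}(b), it then reads
\[
  (\Phi^\delta*g)(x)=\int_{\{|z|_A\ge\delta\}}J(z)\;z\cdot(\nabla u)^0(x-z)\dd z .
\]
Multiplying \eqref{TAYLOR:1} by $J(z)\one_\Omega(x-z)$ and integrating over
$\{|z|_A\ge\delta\}$, we thus find, for almost all $x\in\Omega$,
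\begin{multline*}
  \int_{\Omega\cap\{|x-y|_A\ge\delta\}}J(x-y)\big(u(x)-u(y)\big)\dd y\\
  =\int_{\{|z|_A\ge\delta\}}\int_0^1s\,J(z)\,\one_\Omega(x-z)\;
  z\cdot D^2v(x-sz)z\dd s\dd z+(\Phi^\delta*g)(x).
\end{multline*}
Let $\delta\to0$ along a sequence. By Proposition~\ref{PRP:WD}, the left-hand
side tends to $\LL_1^\Omega u$ almost everywhere. By Minkowski's integral
inequality, the right-hand side of \eqref{REP} belongs to $L^p(\Omega)$, and its
distance in $L^p(\Omega)$ from the right-hand side above is at most
\[
  \norm{D^2v}_p\int_{\{|z|_A<\delta\}}\rho\dd z
  +\norm{\Phi-\Phi^\delta}_1\norm g_p\longrightarrow0 .
\]
This proves \eqref{REP}.

\medskip\noindent\textbf{Step 2: The error estimate.}
Since $\frac12\int J_\eps(z)\,z\otimes z\dd z=M$ and $\int\Phi_\eps\dd z=2$, the
identity $\LL^\Omega u=M:D^2u+2\LL^\Omega u$ can be written as
\[
  \LL^\Omega u(x)=\int_{\R^n}\int_0^1s\,J_\eps(z)\;z\cdot D^2u(x)z\dd s\dd z
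  +\int_{\R^n}\Phi_\eps(z)\,g(x)\dd z .
\]
Subtracting this from \eqref{REP} gives, for almost all $x\in\Omega$,
\begin{align*}
  \LL_\eps^\Omega u(x)-\LL^\Omega u(x)
  &=\int_{\R^n}\int_0^1s\,J_\eps(z)\;z\cdot Z_{s,z}(x)z\dd s\dd z\\
  &\quad+\int_{\R^n}\Phi_\eps(z)\big(g(x-z)-g(x)\big)\dd z,
\end{align*}
where
\[
  Z_{s,z}(x)\coloneqq\one_\Omega(x-z)D^2v(x-sz)-D^2u(x)
  =\begin{cases}
    D^2v(x-sz)-D^2v(x)&\text{if }x-z\in\Omega,\\
    H(x-z)-H(x)&\text{if }x-z\notin\Omega.
  \end{cases}
\]
Put $\omega\coloneqq\omega_{D^2v}+\omega_H$. Then
\[
  \norm{Z_{s,z}}_{L^p(\Omega)}\le\omega(|z|),\qquad
  \norm{g(\cdot-z)-g}_p\le|M|\,\omega(|z|).
\]
Minkowski's integral inequality and the substitution $z\mapsto\eps z$ now yield
\begin{equation}\label{KEY}
  \norm{\LL_\eps^\Omega u-\LL^\Omega u}_{L^p(\Omega)}
  \le\int_{\R^n}\kappa(z)\,\omega(\eps|z|)\dd z,
  \qquad\kappa\coloneqq\tfrac12\rho+|M|\Phi .
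\end{equation}
By \ref{A1} and Lemma~\ref{LEM:PHI}(a), the function $\kappa(z)(1+|z|)$ is
integrable.

\medskip\noindent\textbf{Step 3: Conclusion.}
By \eqref{MODULUS} and \ref{F1}, we have $\omega\le C\norm u_{W^{2,p}(\Omega)}$
and $\omega(r)\to0$ as $r\to0$. Hence \eqref{KEY} gives (a) and, by dominated
convergence, (c).

If $u\in W^{3,p}_M(\Omega)$, then \eqref{MODULUS}, \ref{F1} and
Lemma~\ref{LEM:ZERO} show that
\[
  \omega(r)\le C\big(\min\{1,r\}+r^{1/p}\big)\norm u_{W^{3,p}(\Omega)}
  \le Cr^{1/p}\norm u_{W^{3,p}(\Omega)}\qquad\text{for all }r>0 .
\]
Inserting this into \eqref{KEY} and using $|z|^{1/p}\le1+|z|$, we obtain (b).
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem~3.6]{AHK} imply \ref{A1}--\ref{A3}. In that
theorem, $\LL_\eps^\Omega$ is a bounded extension of the principal value from
$C_c^2(\overline\Omega)\cap W^{2,p}_M(\Omega)$ to $W^{2,p}_M(\Omega)$. Part (a)
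provides this extension and shows that it is still given by the principal value.
Thus Theorem~\ref{THM:DOM} contains \cite[Theorem~3.6]{AHK} in full. It also
contains the result on curved half-spaces \cite[Theorem~3.4]{AHK}, with no
smallness condition on $\gamma$.
\end{remark}

\end{document}
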